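\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{shadow}{One-dimensional Shadow}
\newtheorem*{bounds}{\emph{A Priori} Bounds and Convergence}
\newtheorem*{scaling}{Scaling Implies Universality}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbL}{\mathbb L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\bfb}{\mathbf b}
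\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Jet}{\operatorname{Jet}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tP}{\tilde\Psi}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\tg}{\tilde g}

\title{One-Dimensional Shadows of Dissipative Cantor Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reduce the renormalization theory of a dissipative map to that of a single smooth interval map. The setting is an infinitely renormalizable $C^\infty$-map of a Hilbert space which contracts two-dimensional areas along its Cantor attractor and is \emph{tame}: its folds and gaps do not degenerate exponentially fast. There is no restriction on the dimension, the strength of the dissipation, the number of critical orbits or the form of the return maps. First, we conjugate the attractor to a solenoid of a $C^\infty$-interval map with finitely many quadratic critical points, and show that the two systems agree to infinite order at small scales. Second, we deduce {\it a priori} bounds and, for bounded type, super-exponential convergence to one-dimensional renormalization. Lastly, we show that tameness follows from a pinching condition on the scaling rates of the attractor alone.
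\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An infinitely renormalizable member of the quadratic family
$$
f_a(x)=x^2+a
$$
has a Cantor attractor. Feigenbaum \cite{F} and Coullet--Tresser \cite{CT} discovered that the small-scale geometry of this attractor is shared by all smooth unimodal maps with the same combinatorics. This {\it universality} was proved by Sullivan \cite{Su}, McMullen \cite{Mc} and Lyubich \cite{L}, and was extended to analytic multimodal maps by Smania \cite{Sm}.

Much of the interest of the discovery lies in the fact that the same geometry is observed in dissipative systems with many degrees of freedom. The simplest of these are the H\'enon maps
$$
F_{a,b}(x,y)=(x^2+a-by,\,x),\qquad |b|<1.
$$
For systems close to unimodal maps, this is explained by the hyperbolicity of one-dimensional renormalization: see \cite{CEK}, \cite{GST}, \cite{CLM}, \cite{H} and \cite{N}. Gambaudo and Tresser conjectured that universality persists in the H\'enon family all the way to $b=1$ (see \cite[Section 1]{Y}). Behind their conjecture is a more general question: {\it why should a dissipative system that is far from one-dimensional obey one-dimensional laws?}

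The topological side of this question was treated by Crovisier--Pujals--Tresser \cite{CPT}. The first answer on the geometric side is due to Crovisier--Lyubich--Pujals--Yang \cite{CLPY1}, \cite{CLPY2} and Yang \cite{Y}. They prove {\it a priori} bounds and renormalization convergence for planar diffeomorphisms of bounded type whose return maps are H\'enon-like and regular in the sense of Pesin theory. Such a map has exactly one orbit of tangencies. Their arguments project orbits to a curve near this orbit, and then carry out the one-dimensional distortion estimates for the projected dynamics.

The aim of this paper is to give an answer that is independent of the dimension and of the number of tangencies. We do not redo one-dimensional theory in a larger space. We construct one interval map $g$, the {\it shadow} of the system $F$, to which this theory applies as it stands.

The conjugacy between $F$ and $g$ cannot be expected to be smooth. Already for small $b$, H\'enon attractors are not rigid and do not lie on smooth curves \cite{CLM}, and they typically have unbounded geometry \cite{HLM}. The main idea here is that these obstructions disappear if one allows a time delay. We look for smooth maps $\Psi$ from the phase space to the line, and $\Gamma$ from the line to the phase space, such that
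$$
\Psi\circ F\approx g\circ\Psi,\qquad F\circ\Gamma\approx\Gamma\circ g,\qquad \Gamma\circ\Psi\approx F^N .
$$
By increasing the delay $N$ and making a small correction, an approximate solution can be turned into a far better one. When this is repeated, $\Psi$ and $\Gamma$ do not converge, but $g$ converges in the $C^\infty$-topology. No invariant manifolds are used, and the critical points are an output of the construction.

The hypothesis we need is called {\it tameness}. Roughly, it says that, up to factors $e^{o(m)}$, the folds of $F^m$ near the attractor are quadratic, the value of a fold is not taken anywhere else, and the renormalization domains stay apart. Our three results are stated informally below. The precise statements are in Section~\ref{sec.main}.

\begin{shadow}
A tame, dissipative, infinitely renormalizable map is conjugate on its attractor to a solenoid of a $C^\infty$-interval map with finitely many quadratic critical points. At scale $\tau$, the conjugacy is realized, with a delay, by smooth maps, with an error smaller than any power of $\tau$.
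\end{shadow}

This holds for arbitrary combinatorics. It allows us to import one-dimensional results.

\begin{bounds}
The pieces of the attractor shrink exponentially fast. For bounded type, the renormalizations are precompact and super-exponentially close to those of the shadow. If there is one critical orbit, they converge to the universal one-dimensional limit.
\end{bounds}

The last result replaces every assumption on folds by a measurement of lengths.

\begin{scaling}
If the renormalization domains of level $n$ have diameters $O(\sigma_2^n)$ and mutual distances at least a constant times $\sigma_1^n$, where $\sigma_2^3<\sigma_1$, then the map is tame.
\end{scaling}

For the Feigenbaum map, the two rates are $\sigma_2=1/2.5029\ldots$ and $\sigma_1=\sigma_2^2$. Thus, in any dimension, a dissipative Cantor attractor that scales even roughly like Feigenbaum's is governed by an interval map with quadratic critical points.

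We should say what is not proved. Tameness is a hypothesis, and we do not verify it for any H\'enon map with large Jacobian. So the Gambaudo--Tresser conjecture is not settled here. Unlike \cite{Y}, we assume that the map is $C^\infty$ and that the domains shrink to points. When there are several critical points, we reduce the convergence problem to the one for smooth multimodal maps, but we do not study the latter.

The relations sought above are an approximate form of Williams's shift equivalence \cite{W}, and the iteration is in the spirit of KAM theory. Theorem A can be compared with the center manifold theorem of Bonatti--Crovisier \cite{BC}, which needs a dominated splitting, and so excludes critical points in the sense of \cite{PR} and \cite{CP}. The principle that subexponential losses can be absorbed by exponential dissipation is taken from \cite{CLPY1}, \cite{CLPY2} and \cite{Y}. The one-dimensional arguments in Subsection~\ref{subsec.1d} are classical.

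\subsection{Notations and conventions}

Throughout, $E$ is a real Hilbert space of finite or infinite dimension. We write $\bbD_x(t)$ for the ball of radius $t$ about $x$, and $\cN(X,t)$ for the $t$-neighborhood of a set $X$. Composition is often written as juxtaposition. For a smooth map $\phi$, let
$$
[\phi]_r:=\max_{1\le j\le r}\sup\|D^j\phi\|,\qquad \Jet\phi(x):=\|D\phi(x)\|+\|D^2\phi(x)\|,
$$
and let $\Jac\phi(x)$ be the least number such that $|D\phi(x)v\wedge D\phi(x)w|\le\Jac\phi(x)\,|v\wedge w|$ for all $v,w$.

A sequence $M(m)\ge1$ is {\it tempered} if $\log M(m)=o(m)$. We always take tempered sequences to be non-decreasing, with $M(m)\geq m$, and we enlarge them freely. A quantity is $O(\tau^\infty)$ if it is $O(\tau^p)$ for every $p$ as $\tau\to0$. The letters $C$ and $C_r$ denote constants which may change from line to line.

\section{Preliminaries}

\subsection{Infinitely renormalizable maps}

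Let $U\subset E$ be open, and let $F:U\to E$ be a $C^\infty$-map with $[F]_r<\infty$ for every $r$. It need not be invertible. We say that $F$ is {\it infinitely renormalizable} if there are integers $1<R_1<R_2<\ldots$, each dividing the next, and non-empty closed connected sets $D^n_i\subset U$ for $i\in\bbZ/R_n$, with the following properties.
\begin{itemize}
\item $F(D^n_i)\subset D^n_{i+1}$ and $D^{n+1}_i\subset D^n_i$.
\item $d_n:=\max_i\diam D^n_i$ tends to $0$, and distinct domains of the same level are at positive distance.
\item With $\cD^n:=\bigcup_iD^n_i$, the set $\Lambda:=\bigcap_n\cD^n$ lies in the interior of every $\cD^n$.
\end{itemize}
Then $\Lambda$ is a Cantor set, and $F|_\Lambda$ is a homeomorphism conjugate to an adding machine. Negative iterates always refer to $F|_\Lambda$. The {\it pieces} of $\Lambda$ are $\Lambda^n_i:=\Lambda\cap D^n_i$. Let $s_n$ be the least distance between two distinct domains of a common level $l\le n$.

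The map $F$ is of {\it bounded type} if $R_{n+1}/R_n\le\bfb$ for some $\bfb$. It is {\it dissipative} if $\Jac F^q<1$ on $\Lambda$ for some $q\geq1$. For a surface diffeomorphism, this is contraction of area.

\subsection{Definition of tameness}

\begin{defn}\label{def.tame}
The map $F$ is {\it tame} if there are $L\ge1$, a tempered sequence $M(m)$ and non-decreasing levels $n(m)\to\infty$ such that the following hold for all large $m$, and all $x,y$ in
$$
X_m:=F^{2m}(\cD^{n(m)}).
$$
\begin{enumerate}[i)]
\item $s_{n(m)}\ge1/M(m)$.
\item $\Jet F^m(x)\ge1/M(m)$.
\item $|x-y|^L\le M(m)\big(|F^mx-F^my|+\|DF^m(x)\|+e^{-m}\big)$.
\end{enumerate}
\end{defn}

Conditions ii) and iii) have content only where $DF^m(x)$ is very small, that is, at the folds of $F^m$. The sets $X_m$ are nested and forward invariant, and they contain $\Lambda$.

\subsection{Renormalization of interval maps}

Let $g$ be a smooth interval map, and let $I$ be an interval with $g^R(I)=I$ that contains a non-degenerate critical point $c$ of $g^R$. Let $S:\bbR\to\bbR$ be the affine map with $S(I)=[0,1]$ for which $Sg^RS^{-1}$ has a local minimum at $S(c)$. We call $Sg^RS^{-1}|_{[0,1]}$ the {\it renormalization of $g$ on $I$}.

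\section{Statements of the Main Theorems}\label{sec.main}

From now on, $F$ is dissipative and infinitely renormalizable.

\subsection{One-dimensional shadow}

An orbit $\{F^jx\}_{j\in\bbZ}$ in $\Lambda$ is {\it critical} if $\|DF^{2m}(F^{-m}x)\|$ decays faster than every power of $m$.

\begin{thma}
Suppose that $F$ is tame. Then there are a $C^\infty$-map $g:[0,1]\to[0,1]$, all of whose critical points are non-degenerate, and a topological embedding $h:\Lambda\to(0,1)$ with $hF=gh$, such that the following hold for $K:=h(\Lambda)$.
\begin{enumerate}[i)]
\item For all large $n$, the convex hulls $I^n_i$ of the sets $h(\Lambda^n_i)$ are pairwise disjoint, and $g(I^n_i)=I^n_{i+1}$.
\item The set $K$ contains at least one critical point of $g$. Under $h$, the critical points in $K$ correspond to points on distinct critical orbits of $F$.
\item For every small $\tau>0$, there are integers $0\le T\le N\le\tau^{-o(1)}$ and smooth maps $\Psi:\cN(\Lambda,\tau^{1/4})\to\bbR$ and $\Gamma:\bbR\to E$ such that
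$$
\Psi F=g\Psi+O(\tau^\infty)\quad\text{and}\quad\Gamma\Psi=F^N+O(\tau^\infty)
$$
in every $C^r$-norm on $\cN(\Lambda,\tau^{1/3})$, and $\Psi=hF^T+O(\tau^\infty)$ on $\Lambda$. For every $r$, the norms $[\Psi]_r$, $[\Gamma]_r$ and $[F^j|_{\cN(\Lambda,\tau^{1/4})}]_r$ for $j\le N$ are at most $\tau^{-o(1)}$.
\end{enumerate}
\end{thma}

The proof occupies Sections \ref{sec.collapse}--\ref{sec.limit}.

\subsection{A priori bounds and renormalization convergence}

Fix a critical point $c\in K$. Let $I^n(c)$ be the interval of level $n$ that contains it. Let $f_n$ be the renormalization of $g$ on $I^n(c)$, with rescaling $S_n$. Put $\tau_n:=\max_i|I^n_i|$.

\begin{thmb}
Suppose that $F$ is tame.
\begin{enumerate}[i)]
\item The numbers $\tau_n$ and $\max_i\diam\Lambda^n_i$ decay exponentially in $n$, and $\{f_n\}$ is bounded in $C^1$. The upper and lower box dimensions of $\Lambda$ equal those of $K$.
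\end{enumerate}
Suppose in addition that $F$ is of bounded type. Then the following hold for every $r$.
\begin{enumerate}[i)]
\setcounter{enumi}{1}
\item The sequence $\{f_n\}$ is bounded in $C^r$, and the upper box dimension of $\Lambda$ is less than $1$.
\item For all large $n$, there are a point $x_n\in\Lambda$, a closed hyperplane $H_n\subset E$ and a chart $\Phi_n$ from a neighborhood of $x_n$ into $\bbR\times H_n$, with $[\Phi_n^{\pm1}]_r\le e^{o(n)}$, with the following property. Let $\cR^n(F)$ be the conjugate of $\Phi_nF^{R_n}\Phi_n^{-1}$ by $(u,y)\mapsto(S_nu,\tau_n^{-1/2}y)$. Then
$$
\cR^n(F)(u,y)=(f_n(u),e_n(u))+O(\tau_n^\infty)
$$
in $C^r$ on $[0,1]\times\{|y|\le1\}$, where $e_n\to0$ exponentially fast in $C^r$.
\item Suppose that $c$ is the only critical point in $K$, as is the case if $F$ has only one critical orbit. Then $f_n$ is exponentially close in $C^r$ to the corresponding renormalization of a real quadratic polynomial. If $R_{n+1}=2R_n$ for all large $n$, then $f_n$ converges exponentially fast to the Feigenbaum--Coullet--Tresser fixed point.
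\end{enumerate}
\end{thmb}

The chart $\Phi_n$ has subexponential derivatives and is used on an exponentially small set. It is therefore asymptotically affine, and iii) describes the actual geometry of $F$ near $x_n$. Theorem B is proved in Sections \ref{sec.apriori} and \ref{sec.conv}.

\subsection{Scaling implies universality}

\begin{thmc}
Each of the following conditions implies that $F$ is tame.
\begin{enumerate}[i)]
\item There is $L_0$ such that $s_{n+1}\ge d_n^{L_0}$ for all large $n$, and $\inf_\Lambda\Jet F^m\ge e^{-o(m)}$.
\item There are $C\ge1$ and $\sigma_1,\sigma_2\in(0,1)$ with $\sigma_2^3<\sigma_1$ such that
$$
d_n\le C\sigma_2^n\quad\text{and}\quad s_n\ge\sigma_1^n/C\quad\text{for all large }n.
$$
\end{enumerate}
\end{thmc}

The first inequality in i) holds whenever diameters and gaps have exponential bounds as in ii), whatever the rates. The proof of Theorem C is in Section~\ref{sec.scaling}.

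\begin{ex}
We outline how the $C^\infty$-maps considered in \cite[Theorem A]{Y} fit into Definition~\ref{def.tame}. This outline relies on the results of \cite{Y}, and is not used below.

Let $\mathcal B^n$ be the renormalization domains there, and let $D^n_i$ be the closure of $F^{R_n+i}(\mathcal B^n)$. Given $m$, take the least $n$ with $R_n>2m$, and put $n(m)=n+1$. By \cite[Theorem E]{Y}, the marginal exponent is arbitrarily small, so the losses in that paper are tempered. Condition i) comes from the separation of the domains in \cite[Section 6]{Y}. By \cite[Section 4]{Y}, the map $F^{2R_n-1}|_{\mathcal B^n}$ is exponentially close to a function of the horizontal coordinate with one quadratic fold. This gives ii). If the right side of iii) is small, then both orbits entered $\mathcal B^n$ near the horizontal position of this fold, in the same domain of level $n+1$. That domain is an exponentially thin strip around a horizontal graph, which gives iii).

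For period doubling, an odd iterate of a tame map is again tame. This yields tame diffeomorphisms with several critical orbits on one attractor.
\end{ex}

\section{Collapse onto Curves}\label{sec.collapse}

In this section, we show that long iterates of $F$ have tempered derivatives, and that they are nearly of rank one wherever the first derivative is not too small.

\begin{lem}\label{growth}
There is $\lambda\in(0,1)$ with the following property. For every sequence $\vartheta_m\to0$, there is a tempered sequence $M=M(m)$ such that
$$
\|DF^j(z)\|\le M,\qquad\|D^rF^j(z)\|\le C_rM^{C_r},\qquad\Jac F^j(z)\le M\lambda^j
$$
for all large $m$, all $j\le m$ and all $z\in\cN(\Lambda,\vartheta_m)$.
\end{lem}

\begin{proof}
Let $\chi:=\inf_m\frac1m\log\sup_\Lambda\|DF^m\|$, which is also the limit. We claim that $\chi\le0$. Suppose not, and put $\alpha:=0.8\chi$ and $\beta:=1.2\chi$. Then $\|DF^j\|\le Ce^{\beta j}$ on $\Lambda$. For large $l$, take $x\in\Lambda$ and a unit vector $v$ such that $v_j:=DF^j(x)v$ satisfies $|v_l|\ge e^{\chi l}/2$. Let $m\le l$ maximize $|v_m|e^{-\alpha m}$. Then $|v_j|\le|v_m|e^{-\alpha(m-j)}$ for $j\le m$, and $|v_m|\to\infty$ as $l\to\infty$.

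For a small $\theta>0$, put $t:=\theta/|v_m|$, $y:=x+tv$ and $e_j:=F^jy-F^jx-tv_j$. If $|e_i|\le\frac\theta2e^{-\alpha(m-i)}$ for all $i<j\le m$, then Taylor's formula gives
$$
|e_j|\le C\theta^2\sum_{i<j}e^{\beta(j-i)}e^{-2\alpha(m-i)}\le C\theta^2e^{-2\alpha(m-j)}.
$$
So the bound propagates if $\theta$ is small, independently of $l$, and $|F^my-F^mx|\ge\theta/2$. But for large $l$, the points $x$ and $y$ lie in one domain of a level $n$ with $d_n<\theta/2$. This contradiction proves the claim.

For each $\eta>0$, there are therefore $q$ and $n$ with $\|DF^q\|\le e^{\eta q}$ on $\cD^n$. Since $\cD^n$ is a forward invariant neighborhood of $\Lambda$, we have $\|DF^j\|\le C(\eta)e^{\eta j}$ along the whole forward orbit of any point close enough to $\Lambda$. This gives the first bound, and Lemma~\ref{chain} gives the second. The third follows in the same way from dissipativity.
\end{proof}

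In the next two lemmas, $p$ is a sufficiently large absolute constant, and $Q\ge2$.

\begin{lem}\label{subm}
Let $P:\bbD_x(1/Q)\to E$ and $\Theta:\bbD_{Px}(1/Q)\to\bbR$ satisfy $[P]_2,[\Theta]_2\le Q$ and $\Jac P\le\eta$. Suppose that $a:=\Theta P$ satisfies $\|Da(x)\|\ge1/Q$, and let $v$ be its unit gradient at $x$. Then there is a curve $\sigma$ through $x$ in the line $x+\bbR v$, defined at least on $\bbD_{a(x)}(Q^{-p})$, such that $a\sigma=\Id$ and
$$
Da\cdot v\ge\tfrac12\|Da(x)\|,\qquad|P-P\sigma a|\le Q^p\eta\qquad\text{on }\bbD_x(Q^{-p}).
$$
\end{lem}

\begin{proof}
Let $\pi$ be the orthogonal projection to $v^\perp$. By the inverse function theorem, $(t,y)=(a(z),\pi(z-x))$ are coordinates on a box of size $Q^{-O(1)}$ on which the first inequality holds. Let $\sigma(t)$ be the point $(t,0)$. The path $s\mapsto(t,sy)$ joins $\sigma(a(z))$ to $z$. Its velocity $w$ satisfies $Da\cdot w=0$ and $|w|\le Q^{O(1)}$. The functional $\xi:=D\Theta$ vanishes on $DP\,w$, so
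$$
|\xi(DP\,v)|\,|DP\,w|=|\xi(DP\,v)DP\,w-\xi(DP\,w)DP\,v|\le\|\xi\|\,|DP\,v\wedge DP\,w|\le Q\eta|w|.
$$
Since $\xi(DP\,v)\ge1/(2Q)$, the result follows by integration.
\end{proof}

\begin{lem}\label{imm}
Let $\Gamma:\bbD_u(1/Q)\to E$ be a curve, and let $P:\bbD_{\Gamma u}(1/Q)\to E$. Suppose that $[\Gamma]_2,[P]_2\le Q$ and $\Jac P\le\eta$, and that $B:=P\Gamma$ satisfies $|B'(u)|\ge1/Q$. Then there is a function $\beta:\bbD_{Bu}(Q^{-p})\to\bbR$ such that
$$
\beta B=\Id\ \text{ on }\bbD_u(Q^{-2p}),\qquad|P-B\beta P|\le2Q^p\eta\ \text{ on }\bbD_{\Gamma u}(Q^{-2p}).
$$
\end{lem}

\begin{proof}
Let $\ell$ be the unit functional dual to $B'(u)$, and put $\beta:=(\ell B)^{-1}\ell$. The function $a:=\ell P$ takes the same value at $z$ and at $\Gamma\beta Pz$. Apply Lemma~\ref{subm} at $\Gamma u$ to both points.
\end{proof}

Both $\sigma$ and $\beta$ are obtained by inverting a function of one variable whose derivative is at least $1/(2Q)$. Hence their derivatives up to order $r$ are bounded by a polynomial in $Q$ and in the derivatives of the data up to the {\it same} order.

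\section{Approximate Models}\label{sec.models}

In this section and the next three, $F$ is tame. Apply Lemma~\ref{growth} with $\vartheta_m=d_{n(m)}+1/m$, and use one tempered sequence $M$ for that lemma and for Definition~\ref{def.tame}. Since $F^m=F^{m-j}F^j$, we may enlarge $M$ so that for all $j\le m$ and $x,y\in X_m$,
\begin{align}
\Jet F^j(x)&\ge1/M(m),\label{eq.jet}\\
|x-y|^L&\le M(m)\big(|F^jx-F^jy|+\|DF^j(x)\|+e^{-m}\big).\label{eq.inj}
\end{align}
Indeed, \eqref{eq.inj} follows from the Lipschitz bound on $F^{m-j}$ if $|F^jx-F^jy|<1/m$, and from the boundedness of $X_m$ otherwise.

\subsection{Choice of scales}

Let $\varphi(m):=\sup_{j\ge m}j^{-1}\log M(5j)$, which decreases to $0$. Take a large integer $a_0$, and then a large $m_0$ with $\varphi(m_0)\le a_0^{-3}$. Define $m_{k+1}:=a_km_k$. Put $a_{k+1}:=a_k+1$ if $\varphi(m_{k+1})\le(a_k+1)^{-3}$, and $a_{k+1}:=a_k$ otherwise. Then $a_k\to\infty$. Let
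$$
M_k:=M(5m_k),\qquad\delta_k:=e^{-m_k/a_k^2},\qquad\epsilon_k:=\lambda^{m_k/2}.
$$
Direct computation gives
\begin{equation}\label{eq.scales}
M_k\le\delta_k^{-1/a_k},\qquad\delta_k^{-1}\le\delta_{k+1}^{-4/a_k},\qquad\epsilon_k\le\delta_{k+1}^{a_k|\log\lambda|/2}.
\end{equation}
The delays are $T_k:=m_1+\ldots+m_k$ and $N_k:=4m_0+2T_k\le4m_k$. Below, exponents written $O(1)$ depend only on $F$ and $L$. The integer $a_0$ is chosen large compared with all of them.

Fix $n_0$ such that $d_{n_0}\le\delta_0$ and $R:=R_{n_0}\ge10m_0$, and put
$$
X^k:=X_{5m_k}\cap\cD^{n_0}.
$$
We keep the domains of level $n_0$ apart by placing $D^{n_0}_i$ in its own copy $E\times\{i\}$ of $E$. We likewise use the line with $R$ sheets, $\bbL:=\bbR\times\bbZ/R$. Neighborhoods and differences are always taken within one sheet. The maps $F$, $\Psi_k$, $g_k$ and $\Gamma_k$ below add $1$, $T_k$, $1$ and $N_k-T_k$, respectively, to the sheet label. We suppress this label. No estimate depends on $R$.

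\begin{defn}
A {\it model of order $k$} is a triple $\cM_k$ of smooth maps
$$
\Psi_k:\cN(X^k,\delta_k)\to\bbL,\qquad g_k:\bbL\to\bbL,\qquad\Gamma_k:\bbL\to E
$$
such that $[\cM_k]_r:=\max\{[\Psi_k]_r,[g_k]_r,[\Gamma_k]_r\}$ is finite for all $r$, $[\cM_k]_3\le\delta_k^{-1}$, and:
\begin{enumerate}[(a)]
\item $|\Psi_kF-g_k\Psi_k|\le\epsilon_k$ wherever the left side is defined;
\item $|\Gamma_k\Psi_k-F^{N_k}|\le\epsilon_k$ on $\cN(X^k,\delta_k)$;
\item $|F\Gamma_k-\Gamma_kg_k|\le\epsilon_k$ on $\cN(\Psi_k(X^k),\delta_k)$.
\end{enumerate}
\end{defn}

\subsection{The initial model}

\begin{prop}\label{base}
There is a model of order $0$.
\end{prop}

\begin{proof}
Write $m:=m_0$, $N:=4m$ and $P:=F^m$. Let $Q=M_0^{O(1)}\ge M_0$ bound the first three derivatives of $F^j$ on $\cN(X^0,1/Q)$ for $j\le5m$. By \eqref{eq.scales}, $\delta_0$ is smaller than every power of $1/Q$ that occurs below. We write $\approx$ for equality up to $Q^{O(1)}\lambda^m\le\epsilon_0$.

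If $\|DP\|<Q^{-3}$ at both $x\in\Lambda$ and $Px$, then the chain rule gives $\Jet P^2(x)<1/Q$, contrary to \eqref{eq.jet}. Hence
\begin{equation}\label{eq.two}
\max\{\|DP(x)\|,\|DP(Px)\|\}\ge Q^{-3}\quad\text{for }x\in\Lambda.
\end{equation}
Call $i\in\bbZ/R$ {\it good} if $\|DP(x_i)\|\ge Q^{-3}$ for some $x_i\in\Lambda^{n_0}_i$. Any $m+1$ consecutive indices include a good one. Let $\Sigma$ be a maximal $m$-separated set of good indices. Its consecutive gaps lie in $[m,3m)$.

For $s\in\Sigma$, take a unit functional $\ell_s$ such that $\psi_s:=\ell_sP$ satisfies $\|D\psi_s(x_s)\|\ge Q^{-4}$. Lemma~\ref{subm} gives a curve $\sigma_s$ such that
\begin{equation}\label{eq.base}
F^j\sigma_s\psi_s\approx F^j\quad\text{on }\bbD_{x_s}(Q^{-O(1)}),\quad\text{for }m\le j\le5m.
\end{equation}
Given $i$, let $s$ be the first element of $\Sigma$ at or after $i$. On the sheet $i$, put
$$
\Psi_0:=\psi_sF^{s-i},\qquad\Gamma_0:=F^{N-(s-i)}\sigma_s.
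$$
Put $g_0:=\Id$ on this sheet if $i\notin\Sigma$. If $i\in\Sigma$, and $s'$ is the next element of $\Sigma$, put $g_0:=\psi_{s'}F^{s'-i}\sigma_i$. The curves are defined on intervals of radius $Q^{-O(1)}$. We extend $g_0$ and $\Gamma_0$ to $\bbL$ by cut-off functions, which keeps $[\cM_0]_3\le Q^{O(1)}$.

Since $d_{n_0}\le\delta_0$, all points at which \eqref{eq.base} is needed are within $\delta_0Q^{O(1)}$ of the relevant $x_s$. Now (b) follows from \eqref{eq.base}. If $i\notin\Sigma$, then (a) and (c) hold with no error. If $i\in\Sigma$, then (a) is \eqref{eq.base} at $x_i$ with $j=s'-i$, and (c) is \eqref{eq.base} at $x_{s'}$ with $j=N+1-(s'-i)$.
\end{proof}

\subsection{Improving a model}

The following proposition is the main step of the paper.

\begin{prop}\label{step}
Given a model $\cM_k$, there is a model $\cM_{k+1}$ such that
$$
|g_{k+1}-g_k|\le\epsilon_k/\delta_{k+1},\qquad|\Psi_{k+1}-\Psi_kF^{m_{k+1}}|\le\epsilon_k/\delta_{k+1},
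$$
and for every $r\geq 3$,
\begin{equation}\label{eq.norms}
[\cM_{k+1}]_r\le C_r\big(\delta_{k+1}^{-1/a_k}+[\cM_k]_r\big)^{C_r}.
\end{equation}
\end{prop}

The rest of this section is the proof. Drop the index $k$ from $\Psi_k$, $g_k$, $\Gamma_k$, $N_k$ and $\epsilon_k$. Write $m:=m_{k+1}$, $\delta:=\delta_{k+1}$, $X:=X^{k+1}$ and $Y:=\Psi(X)$. Put
$$
P:=F^m,\qquad A:=\Psi P,\qquad B:=P\Gamma,\qquad G:=F^{N+2m}=F^{N_{k+1}}.
$$
Let $Q$ be a sufficiently large fixed power of $\max\{\delta_k^{-1},M_{k+1}\}$. Then $\Psi$, $A$ and $F^j$ for $j\le5m$ are defined on $\cN(X,1/Q)$; the maps $g$, $\Gamma$, $B$, $FB$ and $Bg$ are defined on $\cN(Y,1/Q)$; and the first three derivatives of all of them are bounded by $Q$ there. By \eqref{eq.scales}, the numbers $\delta$, $e^{-m}$ and $\epsilon^{1/12}$ are smaller than every power of $1/Q$ that occurs below.

We distinguish the old error from the new one:
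$$
\doteq\ \text{ is equality up to }Q^{O(1)}\epsilon,\qquad\approx\ \text{ is equality up to }Q^{O(1)}\lambda^m\le\epsilon_{k+1}.
$$
On neighborhoods of $X$ or $Y$ of radius $Q^{-O(1)}$, conditions (a)--(c) give
\begin{equation}\label{eq.old}
AF\doteq gA,\qquad B\Psi\doteq F^{N+m},\qquad BA\doteq G,\qquad FB\doteq Bg.
\end{equation}
By Lemma~\ref{interp}, the first two derivatives of the two sides of each relation differ by at most $Q^{O(1)}\epsilon^{1/3}$.

The first lemma says that $A$ and $B$ cannot degenerate at the same place. Denote
$$
\mu(u):=\min\{|B'(u)|,|B'(gu)|\}.
$$

\begin{lem}\label{dich}
Let $x\in X$. Then $\|D(GF)(x)\|\le Q^2\mu(Ax)+\epsilon^{1/4}$. If $\mu(Ax)\le Q^{-4}$, then $\|DA(x)\|\ge Q^{-2}$.
\end{lem}

\begin{proof}
Put $H:=Bg$ and $\mu:=\mu(Ax)$. Since $H\doteq FB$, we have $|H'(Ax)|\le Q\mu+Q^{O(1)}\epsilon^{1/3}$, whichever term attains the minimum. Since $GF\doteq HA$, the first claim follows. By \eqref{eq.jet},
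$$
1/Q\le\Jet(GF)(x)\le2Q^2\mu+Q\|DA(x)\|^2+\epsilon^{1/4},
$$
which gives the second.
\end{proof}

We now fix three radii, in this order. Let $\varrho:=Q^{-5p}$ be the radius in Lemma~\ref{subm} for the constant $Q^5$. Let
$$
\rho:=Q^{-5}(\varrho/2)^L,\qquad w:=Q^{-10}\rho^{2p}.
$$
Thus $Q^{10}w$ is the smaller radius in Lemma~\ref{imm} for the constant $1/\rho$. Let $\{u_\alpha\}$ be the grid of mesh $w$ in $\bbL$. Take a partition of unity $\{\chi_\alpha\}$, with $\chi_\alpha$ supported in $J_\alpha:=[u_\alpha-w,u_\alpha+w]$ and $[\chi_\alpha]_r\le C_rw^{-r}$.

\subsubsection*{Correction of $\Psi$}
Call $\alpha$ {\it free} if $u_\alpha\in\cN(Y,2Q^{-3})$ and $|B'(u_\alpha)|\ge\rho$. In this case, let $\beta_\alpha$ be the left inverse of $B$ given by Lemma~\ref{imm} at $u_\alpha$, and put $\Theta_\alpha:=\beta_\alpha F^{N+m}$. Otherwise, put $\Theta_\alpha:=\Psi$. Define
$$
\Theta:=\sum_\alpha(\chi_\alpha\circ\Psi)\cdot\Theta_\alpha\ \text{ on }\cN(X,Q^{-4}),\qquad\tP:=\Theta P\ \text{ on }\cN(X,Q^{-5}).
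$$
By \eqref{eq.old}, each term is defined where it is needed, and $\Theta\doteq\Psi$. Hence $\tP\doteq A$. Since $[\Theta]_3\le Q^{O(1)}$, Lemma~\ref{interp} shows that the first two derivatives of $\Theta-\Psi$ are at most $\epsilon^{1/4}$ on $\cN(X,Q^{-5})$. In particular, $[\Theta]_2\le2Q$ there. Note that this bound does not involve $\rho$ or $w$.

\begin{lem}\label{free}
If $z\in\cN(X,Q^{-5})$ and $|B'(Az)|\ge\frac32\rho$, then $Gz\approx B\tP z$.
\end{lem}

\begin{proof}
Every $\alpha$ with $\chi_\alpha(Az)\ne0$ is free. Fix one, and put $t:=\beta_\alpha Gz$. The point $F^{N+m}z\doteq\Gamma Az$ is within $2Qw$ of $\Gamma u_\alpha$, and its image under $P$ is $Gz$. So $Gz\approx Bt$ by Lemma~\ref{imm}. For any other such index $\alpha'$, it follows that $\beta_{\alpha'}Gz\approx\beta_{\alpha'}Bt=t$. Hence $\tP z\approx t$.
\end{proof}

\subsubsection*{Correction of $g$ and $\Gamma$}
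Let $V:=\cN(X,w/(2Q))$. Call $\alpha$ {\it used} if there is $x_\alpha\in X$ with $|Ax_\alpha-u_\alpha|\le2w$. If $z$ is within $w/(2Q)$ of $x\in X$, and $\tP z\in J_\alpha$, then
\begin{equation}\label{eq.used}
|Ax-u_\alpha|\le2w,
\end{equation}
so $\alpha$ is used. A used index has {\it type I} if $\mu(u_\alpha)\ge2\rho$, and {\it type II} otherwise.

\begin{lem}\label{local}
For each used $\alpha$, there are smooth maps $g_\alpha$ and $\Gamma_\alpha$ on $J_\alpha$ such that $g_\alpha\doteq g$, and
$$
\tP Fz\approx g_\alpha\tP z,\qquad Gz\approx\Gamma_\alpha\tP z\qquad\text{for all }z\in V\text{ with }\tP z\in J_\alpha.
$$
\end{lem}

\begin{proof}
{\it Type I.} Let $\beta$ be the left inverse of $B$ given by Lemma~\ref{imm} at $gu_\alpha$. Put
$$
\Gamma_\alpha:=B,\qquad g_\alpha:=\beta FB.
$$
Then $g_\alpha\doteq\beta Bg=g$. For $z$ as in the statement, $Az$ is within $2w$ of $u_\alpha$, and $AFz$ is within $3Qw$ of $gu_\alpha$. So Lemma~\ref{free} applies to both $z$ and $Fz$. It gives $Gz\approx B\tP z$, and
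$$
\tP Fz\approx\beta GFz=\beta FGz\approx\beta FB\tP z=g_\alpha\tP z.
$$

{\it Type II.} Here $\mu(Ax_\alpha)<3\rho$. By Lemma~\ref{dich}, we have
$$
\|D\tP(x_\alpha)\|\ge Q^{-2}/2\quad\text{and}\quad\|D(GF)(x_\alpha)\|\le4Q^2\rho.
$$
Lemma~\ref{subm}, with the constant $Q^5$, gives a curve $\sigma_\alpha$ with $\tP\sigma_\alpha=\Id$ and $P\approx P\sigma_\alpha\tP$ on $\bbD_{x_\alpha}(\varrho)$. Put
$$
\Gamma_\alpha:=G\sigma_\alpha,\qquad g_\alpha:=\tP F\sigma_\alpha.
$$
Then $g_\alpha\doteq AF\sigma_\alpha\doteq gA\sigma_\alpha\doteq g$. The maps $\tP F=\Theta FP$ and $G=F^{N+m}P$ both factor through $P$. So the two relations hold as soon as $z\in\bbD_{x_\alpha}(\varrho)$.

It remains to check this inclusion. Let $x\in X$ satisfy \eqref{eq.used}. Then $|Ax-Ax_\alpha|\le4w$. Since $GF\doteq BgA$, we get $|GFx-GFx_\alpha|\le5Qw$. By \eqref{eq.inj},
\begin{equation}\label{eq.close}
|x-x_\alpha|^L\le Q(5Qw+4Q^2\rho+e^{-5m})\le Q^4\rho,\quad\text{so}\quad|x-x_\alpha|\le\varrho/2.
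\end{equation}
Thus $z\in\bbD_{x_\alpha}(\varrho)$.
\end{proof}

Define
$$
\tg:=g+\sum_{\alpha\text{ used}}\chi_\alpha\cdot(g_\alpha-g),\qquad\tG:=\sum_{\alpha\text{ used}}\chi_\alpha\cdot\Gamma_\alpha.
$$
Then $\tg\doteq g$ on $\bbL$. Summing the relations in Lemma~\ref{local}, we obtain
\begin{equation}\label{eq.new}
\tP F\approx\tg\tP\quad\text{and}\quad\tG\tP\approx G\quad\text{on }V.
\end{equation}

\begin{lem}\label{third}
We have $F\tG\approx\tG\tg$ on $\cN(\tP(X),\delta)$.
\end{lem}

\begin{proof}
Let $|u-\tP x|<\delta$ with $x\in X$. Every $\alpha$ with $\chi_\alpha(u)\ne0$ satisfies \eqref{eq.used}, and so is used.

Suppose that one of these indices has type II. By \eqref{eq.close} and Lemma~\ref{subm}, the derivative of $\tP$ in a fixed direction is at least $Q^{-3}$ on $\bbD_x(\varrho/2)$. Hence $u=\tP z$ for some $z$ within $Q^3\delta$ of $x$. Both $z$ and $Fz$ lie in $V$, so \eqref{eq.new} gives
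$$
F\tG u\approx FGz=GFz\approx\tG\tP Fz\approx\tG\tg u.
$$

Suppose instead that they all have type I. Then $\tG u=Bu$. For each of them, the point $F\Gamma u\doteq\Gamma gu$ is within $2Q^2w$ of $\Gamma gu_\alpha$. So by Lemma~\ref{imm},
$$
FBu=PF\Gamma u\approx Bg_\alpha u.
$$
Applying a left inverse of $B$, we see that the numbers $g_\alpha u$ agree up to the new error. Hence $F\tG u\approx Bu'$, where $u':=\tg u$.

We must show that $\tG u'\approx Bu'$. The point $u'$ is within $Q^{O(1)}\delta$ of $\tP Fx$, so every $\alpha'$ with $\chi_{\alpha'}(u')\ne0$ is used. If $\alpha'$ has type I, then $\Gamma_{\alpha'}=B$. If it has type II, put $z':=\sigma_{\alpha'}u'$. This point is within $Q^4w$ of $x_{\alpha'}$, and $Az'\doteq u'$ is within $2Qw$ of $gu_\alpha$. So Lemma~\ref{free} applies, and $\Gamma_{\alpha'}u'=Gz'\approx B\tP z'=Bu'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
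Let $\cM_{k+1}:=(\tP|_{\cN(X,\delta)},\tg,\tG)$. Conditions (a)--(c) are given by \eqref{eq.new} and Lemma~\ref{third}. The two closeness estimates follow from $\tg\doteq g$ and $\tP\doteq A$.

Locally, the new maps are built from the old ones, the $\chi_\alpha$ and the iterates $F^j$ with $j\le5m$. The construction uses a bounded number of sums, products and compositions, and of inversions of functions with derivative at least $Q^{-O(1)}$. None of these operations loses derivatives. Since $Q\le\delta^{-O(1)/a_k}$, we obtain \eqref{eq.norms}, and also $[\cM_{k+1}]_3\le Q^{O(1)}\le\delta^{-1}$.
\end{proof}

\section{Convergence of the Models}\label{sec.limit}

Let $\{\cM_k\}$ be the models given by Propositions \ref{base} and \ref{step}. Fix $r$, and write $\max\{1,[\cM_k]_r\}=\delta_k^{-b_k}$. By \eqref{eq.scales} and \eqref{eq.norms}, we have $b_{k+1}\le C_r(1+b_k)/a_k$. Since $a_k\to\infty$, it follows that $b_k\to0$. In particular,
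\begin{equation}\label{eq.allnorms}
[\cM_k]_r\le\delta_k^{-1}\quad\text{for all large }k.
\end{equation}

By \eqref{eq.scales}, $\epsilon_k=O(\delta_{k+1}^\infty)$. So Proposition~\ref{step}, \eqref{eq.allnorms} and Lemma~\ref{interp} show that $g_k$ converges to a $C^\infty$-map $g:\bbL\to\bbL$. The maps $h_k:=\Psi_kF^{-T_k}$ also converge uniformly on $\Lambda$ to a continuous map $h$. We have
\begin{equation}\label{eq.limit}
\|g-g_k\|_{C^r}=O(\delta_{k+1}^\infty),\qquad\sup_\Lambda|h-h_k|=O(\delta_{k+1}^\infty).
\end{equation}
Passing to the limit in (a) gives $hF=gh$. Put $K:=h(\Lambda)$.

\begin{lem}\label{disjoint}
For all large $n$, the convex hulls $I^n_i$ of the sets $h(\Lambda^n_i)$ are pairwise disjoint. In particular, $h$ is injective.
\end{lem}

\begin{proof}
Take $k$ with $n(5m_k)\le n\le n(5m_{k+1})$. The set $Z_i:=F^{10m_k}(D^n_{i-10m_k})$ is connected, lies in $X^k\cap D^n_i$, and contains $\Lambda^n_i$. Let $z\in Z_i$ and $z'\in Z_j$ lie in the same sheet, with $i\ne j$. Their images under $F^{N_k}$ lie in distinct domains of level $n$. By Definition~\ref{def.tame} i) and (b),
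$$
\delta_{k+1}\le s_n\le|F^{N_k}z-F^{N_k}z'|\le2\epsilon_k+\delta_k^{-1}|\Psi_kz-\Psi_kz'|.
$$
So the intervals $\Psi_k(Z_i)$ are at mutual distance at least $\delta_{k+1}^2/2$. By \eqref{eq.limit}, $I^n_{i+T_k}$ lies in an $O(\delta_{k+1}^\infty)$-neighborhood of $\Psi_k(Z_i)$.
\end{proof}

\begin{lem}\label{nondeg}
Let $x\in\Lambda$ and $j\ge1$, and suppose that $(g^j)'(hx)=0$. Then $(g^j)''(hx)\ne0$, the orbit of $x$ is critical, and $\|D\Psi_k(F^{-T_k}x)\|\ge\delta_k/C$ for all large $k$.
\end{lem}

\begin{proof}
Put $x_k:=F^{-T_k}x$. By (a), (b) and \eqref{eq.limit}, we have $\Psi_kx_k=hx+O(\delta_{k+1}^\infty)$, and
$$
F^{N_k+j}=\Gamma_kg^j\Psi_k+O(\delta_{k+1}^\infty)\quad\text{on }\bbD_{x_k}(\delta_k^2).
$$
By Lemma~\ref{interp}, the same holds for the first two derivatives at $x_k$. Hence
\begin{equation}\label{eq.crit}
\|DF^{N_k+j}(x_k)\|=O(\delta_{k+1}^\infty),
\end{equation}
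and by \eqref{eq.jet},
$$
\delta_k\le\Jet F^{N_k+j}(x_k)\le\delta_k^{-1}\,|(g^j)''(hx)|\,\|D\Psi_k(x_k)\|^2+O(\delta_{k+1}^\infty).
$$
This gives the first and the third claims.

For large $m$, take the largest $k$ with $N_k+j\le m$. Then $m\le5m_{k+1}\le\delta_{k+1}^{-1}$. The derivative $DF^{2m}(F^{-m}x)$ is the product of the one in \eqref{eq.crit} and two factors of norm at most $M_{k+1}\le\delta_{k+1}^{-1}$. So it decays faster than every power of $m$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{nondeg} with $j=1$, the critical points of $g$ in $K$ are non-degenerate. So there are finitely many of them, and some neighborhood of $K$ contains no others. No orbit passes through two of them, since otherwise some $g^j$ would have a degenerate critical point in $K$.

Since $h$ is continuous, $\max_i|I^n_i|\to0$. For large $n$, the extreme values of $g$ on $I^n_i$ are taken at endpoints or at critical points. By Lemma~\ref{disjoint}, all of these belong to $K\cap I^n_i=h(\Lambda^n_i)$. Hence $g(I^n_i)=I^n_{i+1}$. If $K$ contained no critical point, then $g^{R_n}|_{I^n_0}$ would be an interval homeomorphism with a minimal Cantor set, which is impossible. This proves i) and ii).

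Given a small $\tau$, let $k$ be the largest index with $\delta_k^{\sqrt{a_k}}\ge\tau$. Then $\delta_k=\tau^{o(1)}$, and $\tau>\delta_{k+1}^{\sqrt{a_{k+1}}}$. By \eqref{eq.scales}, the sum $\sum_{l\geq k}\epsilon_l/\delta_{l+1}$ is $O(\tau^\infty)$. This sum bounds $\epsilon_k$, $|g-g_k|$ and $|h-h_k|$. So $\Psi_k$, $\Gamma_k$, $T_k$ and $N_k$ satisfy iii) in $C^0$. The $C^r$-estimates follow from \eqref{eq.allnorms} and Lemmas \ref{growth} and \ref{interp}.

It remains to remove the sheets. In $E$, they are superfluous once $\tau^{1/4}<s_{n_0}/2$. In $\bbL$, take small disjoint neighborhoods of the intervals of one deep level, and place them affinely and disjointly in $(0,1)$. Cut off $\Gamma_k$ outside them. Extend $g$ from smaller neighborhoods to a smooth self-map of $[0,1]$, with non-degenerate critical points, that maps $\{0,1\}$ into itself.
\end{proof}

\section{A Priori Bounds}\label{sec.apriori}

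\subsection{For interval maps}\label{subsec.1d}

We recall Sullivan's smallest interval argument \cite{Su}, in the form needed for several critical points. The {\it $\kappa$-scaled neighborhood} of an interval $I$ is $\cN(I,\kappa|I|)$. A {\it chain} is a sequence of open intervals $U_0,\ldots,U_j$ in $(0,1)$ such that each $U_i$ is a component of $g^{-1}(U_{i+1})$.

\begin{lem}[Koebe principle]\label{koebe}
For every $\kappa>0$, there are $\kappa'>0$ and $C$ with the following property. Let $U_0,\ldots,U_j$ be a chain in which no point is covered more than four times. Let $I\subset U_0$ be an interval such that $U_j$ contains the $\kappa$-scaled neighborhood of $g^j(I)$. Then $U_0$ contains the $\kappa'$-scaled neighborhood of $I$, and $|Dg^j|\le C|g^j(I)|/|I|$ on $I$.
\end{lem}

\begin{proof}
If no $U_i$ with $i<j$ contains a critical point, this is the real Koebe principle for smooth maps with non-flat critical points \cite[Chapter IV, Sections 2 and 3]{MS}. In general, only boundedly many $U_i$ contain a critical point. At each such step, use the fact that $|g'|\le C|g(J)|/|J|$ on the $1$-scaled neighborhood of any interval $J$. This holds because the critical points are non-degenerate.
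\end{proof}

The {\it children} of an interval of level $n$ are the intervals of level $n+1$ that it contains.

\begin{prop}\label{real}
There are $C\geq1$ and $\theta\in(0,1)$ such that for all large $n$, we have $\tau_n\le C\theta^n$, and
\begin{equation}\label{eq.deriv}
|Dg^j|\le C\,|I^n_{i+j}|/|I^n_i|\quad\text{on }I^n_i,\quad\text{for all }i\text{ and }j\le R_n.
\end{equation}
\end{prop}

\begin{proof}
Suppose that an open interval contains exactly one interval of level $n$. Pull it back along the cycle at most $R_n$ times. Each member of the resulting chain again contains exactly one interval of level $n$, so it lies between the far endpoints of the neighboring ones. Hence no point is covered more than four times.

The $1$-scaled neighborhood of the shortest interval of level $n$ contains no other such interval. By Lemma~\ref{koebe}, there is a uniform $\kappa>0$ such that the $\kappa$-scaled neighborhood of {\it every} interval of level $n$ contains no other. Pulling back these neighborhoods gives \eqref{eq.deriv}. Finally, each child has a sibling which is not contained in its $\kappa$-scaled neighborhood. So the parent is at least $1+\kappa$ times as long as the child.
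\end{proof}

\begin{prop}\label{bounded}
Suppose that $F$ is of bounded type. Then the children of an interval, and the gaps between them, have lengths comparable to that of the interval. For every $r$, the maps $g^j:I^n_i\to I^n_{i+j}$ with $j\le R_n$, rescaled to self-maps of $[0,1]$, are uniformly bounded in $C^r$.
\end{prop}

\begin{proof}
Write $I:=I^n(c)$ and $J:=I^{n+1}(c)$. Since $g^{R_{n+1}}(J)=J$, there is $u\in J$ with $|Dg^{R_{n+1}}(u)|\ge1$. Using \eqref{eq.deriv} at most $\bfb$ times, we get
$$
1\le|g'(u)|\,|Dg^{R_{n+1}-1}(gu)|\le C|J|\,|I|/|g(I)|\le C|J|/|I|.
$$
Any other interval $J'$ of level $n+1$, with parent $I'$, is mapped onto $J$ in fewer than $R_{n+1}$ steps, with derivative at most $C|I|/|I'|$. Hence $|J'|/|I'|\ge1/C$.

Let $u\in J'$ and $v\in J''$ be the facing endpoints of adjacent children of $I'$. For some $l<\bfb$, the point $g^{lR_{n+1}}u$ lies in the child of $J'$ farthest from $J''$, while $g^{lR_{n+1}}v\in J''$. These two points are separated by another child of $J'$, whose length is at least $|I'|/C$. By \eqref{eq.deriv}, $|Dg^{lR_{n+1}}|\le C$ on $I'$. So $|u-v|\ge|I'|/C$.

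Let $\Delta_i$ be the distance from $I^n_i$ to the set of critical points in $K$. If $\Delta_i>0$, then the rescaling of $g|_{I^n_i}$ is $C_r|I^n_i|/\Delta_i$-close to an isometry in $C^r$. Let $c'\in K$ be critical. By the bound on the gaps, the intervals of level $n$ in $I^l(c')\setminus I^{l+1}(c')$ have total length at most $\theta_1^{n-l}|I^l(c')|$, where $\theta_1<1$. They also satisfy $\Delta_i\ge|I^l(c')|/C$. Summing over $l$ and $c'$, we get
$$
\sum_{\Delta_i>0}|I^n_i|/\Delta_i\le C.
$$
A composition of diffeomorphisms of $[0,1]$ whose $C^r$-distances to the identity have bounded sum is bounded in $C^r$ \cite[Lemma 6]{AMM}. There are boundedly many remaining steps, and each is bounded in $C^r$ because the critical points are non-degenerate.
\end{proof}

\subsection{For dissipative maps}

\begin{proof}[Proof of Theorem B i) and ii)]
The statements on $\tau_n$ and $f_n$ are in Propositions \ref{real} and \ref{bounded}. By Theorem A iii),
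$$
F^{N-T}=\Gamma h+O(\tau^\infty)\quad\text{and}\quad hF^T=\Psi+O(\tau^\infty)\quad\text{on }\Lambda.
$$
Since $F$ permutes the pieces, the first relation with $\tau=\tau_n$ gives
\begin{equation}\label{eq.diam}
\max_i\diam\Lambda^n_i\le\tau_n^{1-o(1)}.
\end{equation}
The two relations also turn a cover of either $K$ or $\Lambda$ by sets of diameter $\tau$ into a cover of the other by as many sets of diameter $\tau^{1-o(1)}$. So the box dimensions agree.

For bounded type, Proposition~\ref{bounded} gives $s<1$ such that $\sum|J|^s\le|I|^s$, where $J$ runs over the children of $I$. The maximal intervals $I^n_i$ of length at most $\tau$ cover $K$, and have length at least $\tau/C$. So there are $O(\tau^{-s})$ of them.
\end{proof}

\section{Renormalization Convergence}\label{sec.conv}

Let $F$ be of bounded type. We must show that the errors in Theorem A iii) do not build up over a full return.

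\begin{proof}[Proof of Theorem B iii)]
Write $\tau:=\tau_n$, $R:=R_n$ and $I:=I^n(c)$. By Propositions \ref{real} and \ref{bounded}, the numbers $\log R$ and $\log(1/|I^n_i|)$ are all comparable to $n$. Hence there is $W=\tau^{-C}\ge1/\tau$ that bounds $R$, $1/|I|$, and $|Dg^j|$ on the intervals of level $n$ for $j\le R$. Put $\zeta:=W^{-6}$. Take $\Psi$, $\Gamma$, $T$ and $N$ from the proof of Theorem A iii). Then $N\le R$ for large $n$.

Let $x_n:=F^{-T}h^{-1}(c)$. Then $\Psi x_n=c+O(\tau^\infty)$, and $\|D\Psi(x_n)\|\ge\tau^{o(1)}$ by Lemma~\ref{nondeg}. Let $\pi$ be the orthogonal projection to $H_n:=\ker D\Psi(x_n)$, and put
$$
\Phi_n(z):=(\Psi z,\pi(z-x_n))\quad\text{for }z\in\bbD_{x_n}(\tau^{2/5}).
$$
By the inverse function theorem, $\Phi_n$ is a chart with $[\Phi_n^{\pm1}]_r\le\tau^{-o(1)}$. Its image contains the box $\Omega:=\cN(I,\zeta)\times\{|y|<2\tau^{1/2}\}$.

Let $z\in\Phi_n^{-1}(\Omega)$, and write $z_j:=F^jz$ and $u_j:=\Psi z_j$. We claim that for $j\le R$,
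\begin{equation}\label{eq.track}
z_j\in\cN(\Lambda,\tau^{1/3}),\qquad u_j=g^ju_0+O(\tau^\infty),\qquad\dist(u_j,g^j(I))\le\tau.
\end{equation}
As long as the first assertion holds, $\{u_j\}$ is an $O(\tau^\infty)$-pseudo-orbit of $g$, and Lemma~\ref{pseudo} gives the other two. The first assertion holds for $j<N$ by the bound on $[F^j]_1$. For $j\ge N$, we have inductively $z_j=\Gamma u_{j-N}+O(\tau^\infty)$. Here $u_{j-N}$ is within $2\tau$ of $K$, and $\Gamma(K)$ is within $O(\tau^\infty)$ of $\Lambda$. So $\dist(z_j,\Lambda)\le\tau^{1-o(1)}$. This proves \eqref{eq.track}.

Next, we bound derivatives. Let $v_i$ be a unit vector at $z_i$. For $j\ge i$, put $v_j:=DF^{j-i}v_i$ and $w_j:=D\Psi(z_j)v_j$. Differentiating the relations in Theorem A iii) gives
$$
w_{j+1}=g'(u_j)w_j+O(\tau^\infty)|v_j|,\qquad v_{j+N}=\Gamma'(u_j)w_j+O(\tau^\infty)|v_j|.
$$
Moreover, $|v_j|\le\tau^{-o(1)}$ for $j<i+N$. By Lemma~\ref{pseudo}, products of consecutive terms $g'(u_j)$ are at most $2W$ in modulus. By induction, $|w_j|\le\tau^{-o(1)}W$ and $|v_j|\le W^2$ for $j\le R$. Lemma~\ref{chain} now bounds each derivative of $F^R$ on $\Phi_n^{-1}(\Omega)$ by a power of $W$. The same holds for $g^R$ and $g^{R-N}$ on $\cN(I,\zeta)$.

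By \eqref{eq.track}, we have
$$
\Psi F^Rz=g^Ru_0+O(\tau^\infty),\qquad F^Rz=\Gamma g^{R-N}u_0+O(\tau^\infty).
$$
Applying the second relation to both $z$ and $x_n$, and using \eqref{eq.diam}, we get $|F^Rz-x_n|\le\tau^{1-o(1)}$. So $F^Rz$ lies in the domain of the chart, and on $\Omega$,
$$
\Phi_nF^R\Phi_n^{-1}(u,y)=\big(g^Ru,\ \pi(\Gamma g^{R-N}u-x_n)\big)+O(\tau^\infty).
$$
By Lemma~\ref{interp}, this holds in $C^r$ on $I\times\{|y|\le\tau^{1/2}\}$. Rescaling costs only a power of $\tau$. Lastly, by Proposition~\ref{bounded}, the second coordinate on the right has $C^r$-norm at most $\tau^{1-o(1)}$ as a function of $S_nu$. Hence $\|e_n\|_{C^r}\le\tau^{1/2-o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem B iv)]
By Theorem A ii), the number of critical points in $K$ is at most the number of critical orbits of $F$. Suppose that $c$ is the only one. Near $c$, write $g=g(c)\pm\phi^2$, where $\phi$ is a smooth coordinate. Fix a large $l$. In the coordinate $t=\phi(u)$, the map $g^{R_l}$ has the form $\psi(t^2)$ on the smallest symmetric interval containing $\phi(I^l(c))$, where $\psi$ is a $C^\infty$-diffeomorphism. This is an infinitely renormalizable unimodal map of bounded type.

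By \cite{AMM}, for $r\geq 3$, the renormalizations of two $C^r$-maps of this form with the same bounded combinatorics approach each other exponentially fast in $C^r$. We compare with the real quadratic polynomial that has these combinatorics or, for period doubling, with the fixed point. After rescaling, $\phi|_{I^n(c)}$ is exponentially close to an affine map. The result follows.
\end{proof}

\section{Tameness from Scaling}\label{sec.scaling}

In this section, $F$ is not assumed to be tame. By Lemma~\ref{growth}, there is a tempered sequence $M=M(m)$ such that on $\cN(\Lambda,1/M)$, we have $[F^j]_3\le M$ for $j\le3m$, and $\Jac F^m\le M\lambda^m$.

\begin{proof}[Proof of Theorem C i)]
Enlarge $M$ so that $\Jet F^j\ge1/M$ on $\Lambda$ for $j\le3m$. Let $n=n(m)$ be the least level with $d_n\le M^{-q}$, where $q$ is a constant that is large compared with the exponents $O(1)$ below. Then $s_n\ge d_{n-1}^{L_0}\ge M^{-qL_0}$, and $\Jet F^m\ge1/(2M)$ on $\cD^n$. This gives conditions i) and ii) of Definition~\ref{def.tame}.

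Let $x=F^{2m}x'$ and $y=F^{2m}y'$, with $x',y'\in\cD^n$. If $x'$ and $y'$ lie in distinct domains, then $|F^mx-F^my|\ge s_n$, and condition iii) holds. Otherwise, take $z\in\Lambda$ in their common domain. As in \eqref{eq.two}, there is $l\in\{0,m\}$ with $\|DF^m(F^lz)\|\ge M^{-3}$. Apply Lemma~\ref{subm} at $F^lz$ to $P=F^m$ and a suitable unit functional, obtaining $a$ and $\sigma$. Put
$$
\gamma:=F^{2m-l}\sigma,\qquad H:=F^m\gamma,\qquad t:=a(F^lx'),\qquad t':=a(F^ly').
$$
Up to errors $M^{O(1)}\lambda^m$, we have $x=\gamma(t)$ and $y=\gamma(t')$, and also $F^{3m-l}=Ha$ on $\bbD_{F^lz}(M^{-O(1)})$. By Lemma~\ref{interp}, the last relation gives $\Jet H\ge M^{-O(1)}$ at $a(F^lz)$. Both $t$ and $t'$ are within $M^{O(1)-q}$ of this point, so $\Jet H(t)\ge M^{-O(1)}$.

Let $\Delta:=|F^mx-F^my|+\|DF^m(x)\|+\lambda^m$. Then $|H'(t)|$ and $|H(t)-H(t')|$ are at most $M^{O(1)}\Delta$. If $|H'(t)|\ge|H''(t)|$, then $\Delta\ge M^{-O(1)}$. Otherwise, $|H''(t)|\ge M^{-O(1)}$, and Taylor's formula gives
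$$
\tfrac12|H''(t)|\,|t-t'|^2\le|H(t)-H(t')|+|H'(t)|\,|t-t'|+M^{O(1)}|t-t'|^3.
$$
Since $q$ is large, the last term is absorbed by the left side. In both cases, we conclude that $|x-y|^2\le M^{O(1)}\Delta$. Raising this to a power $\kappa\geq1$ with $\lambda^\kappa\le e^{-1}$ gives condition iii), with $L=2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem C ii)]
Clearly $s_{n+1}\ge d_n^3$ for large $n$. By part i), it suffices to bound $\Jet F^m$ from below on $\Lambda$. Since $d_n^3/s_{n+1}\le C(\sigma_2^3/\sigma_1)^n$, there is a level $n=O(\log M)$ with $d_n<1/M$ and $Md_n^3\le s_{n+1}/2$.

Given $x\in\Lambda$, take $y\in\Lambda$ in the same domain of level $n$, but in a different domain of level $n+1$. Then $F^mx$ and $F^my$ also lie in different domains of level $n+1$. By Taylor's formula,
$$
s_{n+1}\le|F^mx-F^my|\le\Jet F^m(x)\cdot d_n+Md_n^3.
$$
Hence $\Jet F^m(x)\ge s_{n+1}/2\ge M^{-O(1)}$.
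\end{proof}

\appendix

\section{Elementary $C^r$-Estimates}

\begin{lem}\label{chain}
Let $\phi$ be a smooth map with bounded derivatives. If $\|D\phi^{j-i}(\phi^iz)\|\le W$ for all $0\le i\le j\le m$, and $m\le W$, then $\|D^r\phi^j(z)\|\le C_rW^{C_r}$ for $j\le m$.
\end{lem}

\begin{proof}
For $r\geq2$, the chain rule gives $D^r\phi^{j+1}=D\phi\cdot D^r\phi^j+E_j$, where $E_j$ is bounded by a fixed polynomial in the derivatives of $\phi^j$ of order less than $r$. Hence $\|D^r\phi^j\|\le W^2\max_{i<j}\|E_i\|$. Now use induction on $r$.
\end{proof}

\begin{lem}\label{interp}
If $|\phi|\le\epsilon$ and $\|D^{r+1}\phi\|\le Q$ on $\bbD_x(t)$, then
$$
\|D^j\phi(x)\|\le C_r(\epsilon+Qt^{r+1})\,t^{-j}\quad\text{for }j\le r.
$$
In particular, if $\epsilon\le1\le Q$ and one can take $t=\epsilon^{1/(r+1)}$, then these derivatives are at most $C_rQ\epsilon^{1/(r+1)}$.
\end{lem}

\begin{proof}
On each line through $x$, the Taylor polynomial of degree $r$ is bounded by $\epsilon+Qt^{r+1}$ on $(-t,t)$. This bounds its coefficients. Conclude by polarization.
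\end{proof}

\begin{lem}\label{pseudo}
Let $g$ be a $C^2$-interval map, and let $W$ be sufficiently large. Let $v_0,\ldots,v_R$ be an orbit with $R\le W$ and $|Dg^{j-i}(v_i)|\le W$ for $i\le j\le R$. Suppose that $|u_0-v_0|\le W^{-6}$, and that $|u_{j+1}-gu_j|\le\epsilon\le W^{-6}$ for $j<R$. Then for $i\le j\le R$,
$$
|u_j-v_j|\le W^{-3},\qquad\prod_{i\le l<j}|g'(u_l)|\le2W,\qquad|u_j-g^ju_0|\le2W^2\epsilon.
$$
\end{lem}

\begin{proof}
Suppose that $|\xi_l-v_l|\le W^{-3}$. Replacing the factors one at a time, and using induction on $j-i$, we get
$$
\prod_{i\le l<j}|g'(\xi_l)|\le W+R\cdot W\cdot CW^{-3}\cdot2W\le2W.
$$
By the mean value theorem and induction, $|u_j-v_j|\le2W(R+1)W^{-6}\le W^{-3}$. The same bound holds for the orbit of $u_0$. Applying the mean value theorem to this orbit and $\{u_j\}$ gives the last estimate.
\end{proof}

\end{document}
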